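\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,cmll,stmaryrd}
\usepackage[left=3cm,right=3cm,bottom=4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dai}{\maltese}
\newcommand{\des}[1]{\mathfrak{#1}}
\newcommand{\beh}[1]{\mathbf{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\view}[1]{\ulcorner #1\urcorner}
\newcommand{\A}{\mathcal A}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Nat}{\mathrm{Nat}}

\title{Internal Completeness for Least and Greatest\\ Fixed Points in Ludics}
\author{Claude}
\date{Autonomous unpublished manuscript}

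\begin{document}
\maketitle

\begin{abstract}
A type of ludics is a set of designs closed by bi-orthogonal, and an internal completeness theorem describes its elements without this closure. Pavaux obtained such a theorem for inductive data types. We prove one for every formula of $\mu$MALL, with functions and arbitrarily alternating fixed points: a design belongs to the type if and only if it respects the unfolding of the formula and each of its infinite branches carries a $\nu$-thread. We deduce that all $\mu$MALL behaviours are regular, and we characterise them among all behaviours; Pavaux left both questions open. We then determine exactly when a least fixed point is the union of its finite approximants, and show that its closure ordinal is $\omega$ or $\omega_1$. Finally, the hypotheses of Pavaux's theorem on infinite unions can be dropped for finite designs, but regularity cannot be dropped in general.
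\end{abstract}

\section{Introduction}

\subsection{Context and Contributions}

\subparagraph{Context}
Girard's \emph{ludics} \cite{Girard} starts from untyped programs, the \emph{designs}, and calls two of them orthogonal when their interaction converges. Types, or \emph{behaviours}, are the sets of designs equal to their bi-orthogonal. They form complete lattices, which allowed Baelde, Doumane and Saurin \cite{BDS} to interpret $\mu$MALL, multiplicative-additive linear logic with fixed points, by the Knaster--Tarski theorem. That definition does not say which designs a fixed point contains.

Pavaux \cite[Theorem~30]{Pavaux} proved that the union of a sequence of \emph{simple} and \emph{regular} behaviours with increasing incarnations is a behaviour. Writing $\phi$ for the operator defined by $P$, she deduced that
\begin{equation}\label{eq-union}
\sem{\mu X.P}=\bigcup_{n\in\mathbb N}\phi^n(\{\dai\})
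\end{equation}
for \emph{data patterns}, which are built from constants, sums, products and $\mu$. Function types are in general not simple, and greatest fixed points are not treated. She asked for an explicit form of greatest fixed points, for a proof that all $\mu$MALL behaviours are regular, and for a characterisation of these behaviours.

\subparagraph{Contributions}
We answer the three questions and find the exact range of \eqref{eq-union}.
\begin{itemize}
\item Internal completeness holds for all formulas of $\mu$MALL (Theorem~\ref{thm-main}). Their interpretations are regular in every regular environment (Corollary~\ref{cor-regular}).
\item A behaviour interprets a closed formula if and only if it is regular, stable under infinite shuffles, and finite-state (Theorem~\ref{thm-char}). The second condition cannot be omitted (Example~\ref{ex-tree}).
\item For closed positive $\mu X.P$, we give a necessary and sufficient condition for the union in \eqref{eq-union} to be a behaviour (Theorem~\ref{thm-union}), and another for its closure to be the fixed point (Theorem~\ref{thm-ordinal}). Both are decidable. When the second fails, exactly $\omega_1$ iterations are needed, and even the union of all countable approximants may not be a behaviour (Proposition~\ref{prop-omega1}).
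\item Every directed union of behaviours whose incarnated designs are finite is a behaviour. For infinite designs, Pavaux's theorem becomes false without regularity (Theorem~\ref{thm-abstract}).
\end{itemize}
As in \cite{Pavaux}, the setting is the linear part of Terui's computational ludics \cite{Terui}.

\subparagraph{Related Work}
Regularity is due to Fouquer\'e and Quatrini \cite{FQ}, who used it to characterise MALL. The condition on $\nu$-threads is the usual validity criterion for non-wellfounded proofs \cite{NW,BDS16}. One inclusion of Theorem~\ref{thm-main} is therefore a soundness statement, and results of that kind are known: see \cite{BDS,Doumane} for ludics, \cite{EJS} for totality semantics and \cite{CL} for reducibility candidates. In the other direction, \cite{BDS} proves completeness for the \emph{essentially finite} designs, which behave as a copycat after a finite computation. We know of no earlier description of all the designs of these behaviours.

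Several of our tools have precedents. Arenas with winning conditions for fixed points appear in Clairambault \cite{Clairambault}, and the correspondence between fixed point terms and parity games in Santocanale \cite{Santocanale}. Coquand \cite{Coquand} blames an infinite interaction on an infinite view of one player. Basaldella and Terui \cite{BT} turn a branch of a failed proof search into a counter-design. Ordinal approximants for $\mu$MALL are studied proof-theoretically in \cite{DP}, and a different dichotomy, for ordinal ranks in monadic second-order logic, is proved in \cite{NPS}.

\subsection{Background}

\subparagraph{Arenas and Threads}
The finite interactions of a regular behaviour are determined by a set of permitted moves, its \emph{arena}. The arena cannot tell $\mu$ from $\nu$, since they have the same unfolding. The missing information lies in the \emph{threads}, the infinite sequences of moves each of which justifies the next. We share the threads between the two players, and allow a design to have an infinite branch only if that branch contains a thread of its own. For every Borel sharing, the two resulting sets of designs are each other's orthogonal (Theorem~\ref{thm-duality}).

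\subparagraph{Tests}
These sets are generated by very plain designs, the \emph{tests}, which only ever use a variable they have just received. Tests behave like data, so ordinary induction and coinduction place them in a fixed point. Doing this for a formula and for its negation determines the whole behaviour.

\subsection{Outline}
Section~\ref{sec-ludics} recalls ludics, and Section~\ref{sec-plays} relates behaviours to arenas and threads. Section~\ref{sec-fix} contains internal completeness and the characterisation of $\mu$MALL. Section~\ref{sec-unions} deals with infinite unions. The longer proofs are in the appendix.

\section{Computational Ludics}\label{sec-ludics}

We recall what we need from \cite{Terui}, with the notation of \cite{Pavaux}.

\subsection{Designs and Interaction}

Fix a signature $\mathcal S$ of names with finite arities. It contains unary names $\blacktriangle,\pi_1,\pi_2$, a binary name $\wp$, and a nullary name $c$ for the constant $1$. Positive and negative \textbf{designs} are given coinductively by
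\[
\des p::=\dai\ \big|\ \Omega\ \big|\ x|\overline a\langle\vec{\des n}\rangle\ \big|\ \des n_0|\overline a\langle\vec{\des n}\rangle,
\qquad
\des n::=\textstyle\sum_{a\in\mathcal S}a(\vec x).\des p_a .
\]
Omitted summands have body $\Omega$. All designs are \textbf{linear}: the head and the arguments of an application have pairwise disjoint sets of free variables. A cut $(\sum_a a(\vec x).\des p_a)|\overline b\langle\vec{\des n}\rangle$ reduces to $\des p_b[\vec{\des n}/\vec x]$. The \textbf{atomic} designs are the negative ones without free variables and the positive ones whose only possible free variable is $x_0$. For atomic designs, $\des p\perp\des n$ means that $\des p[\des n/x_0]$ reduces to $\dai$. By associativity this depends only on normal forms, so we take atomic designs to be cut-free.

A \textbf{behaviour} is a set $\beh B=\beh B^{\perp\perp}$ of atomic designs of one polarity. We exclude the empty negative behaviour and its orthogonal. The behaviours of each polarity form a complete lattice, and $(\cdot)^\perp$ is an order-reversing bijection between the two lattices. The least positive behaviour is $\{\dai\}$.

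Write $\des d\sqsubseteq\des d'$ if $\des d'$ results from $\des d$ by replacing occurrences of $\Omega$ with positive designs, and $\des d\preceq\des d'$ if positive subdesigns may also be replaced with $\dai$. Behaviours are upward closed for $\preceq$ (\emph{monotonicity}). Each $\des d\in\beh B$ has a $\sqsubseteq$-least design of $\beh B$ below it, its \textbf{incarnation}. The set of these incarnations is $|\beh B|$.

The \textbf{copycat} is $\eta(x)=\sum_a a(\vec y).\,x|\overline a\langle\eta(y_1),\dots,\eta(y_{\mathrm{ar}(a)})\rangle$. For atomic $\des n$, the design $\eta(x)[\des n/x]$ normalises to $\des n$.

\subsection{Logical Connectives}

For a finite set $I$ of names, negative behaviours $\beh N_{a,i}$ and positive behaviours $\beh P_{a,i}$, put
\[
\bigoplus_{a\in I}\overline a\langle\vec{\beh N}_a\rangle=\{x_0|\overline a\langle\vec{\des n}\rangle : a\in I,\ \des n_i\in\beh N_{a,i}\}^{\perp\perp},
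\qquad
\bigwith_{a\in I}a(\vec{\beh P}_a)=\Big(\bigoplus_{a\in I}\overline a\langle\vec{\beh P}_a^{\perp}\rangle\Big)^{\perp}.
\]
The five sets $I=\emptyset,\{c\},\{\blacktriangle\},\{\pi_1,\pi_2\},\{\wp\}$ give the \textbf{usual connectives} $0/\top$, $1/\bot$, $\shpos/\shneg$, $\oplus/\with$ and $\otimes/\parr$. We write $\beh N\multimap\beh P$ for $\beh N^\perp\parr\beh P$. The following is a special case of internal completeness for connectives.

\begin{lemma}\label{lem-local}
Let $\beh B$ be obtained by applying a connective with names $I$ to behaviours $\beh B_{a,i}$.
\begin{enumerate}
\item If $\beh B$ is positive and $a\in I$, then $x_0|\overline a\langle\vec{\des n}\rangle\in\beh B$ if and only if $\des n_i\in\beh B_{a,i}$ for all $i$.
\item Let $\beh B$ be negative and $\des n=\sum_a a(\vec x).\des p_a$. Suppose that, for each $a\in I$, either $\des p_a=\dai$ or $\des p_a=\des q_a[x_{i_a}/x_0]$ with $\des q_a$ atomic. Then $\des n\in\beh B$ if and only if each of these $\des q_a$ is in $\beh B_{a,i_a}$.
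\end{enumerate}
\end{lemma}

\begin{proof}
The cut $\des n|\overline a\langle\vec{\des m}\rangle$ reduces to $\dai$ or to $\des q_a[\des m_{i_a}/x_0]$. As the sets $\beh B_{a,i}^\perp$ are nonempty, this gives (2). In (1), ``if'' holds by definition. For ``only if'', interact with $a(\vec x).\des q[x_i/x_0]+\sum_{b\ne a}b(\vec y).\dai$, which by (2) lies in $\beh B^\perp$ for every $\des q\in\beh B_{a,i}^\perp$.
\end{proof}

\section{Plays and Interactive Properties of Behaviours}\label{sec-plays}

We first describe interactions as sequences of moves. We then show that regularity amounts to having an arena, and construct behaviours from sets of threads.

\subsection{Plays}

As in \cite{Girard}, we name each variable by its position. A \textbf{letter} is a pair $(a,i)$ with $1\le i\le\mathrm{ar}(a)$. A \textbf{locus} is a finite word of letters, and a \textbf{thread} is an infinite one. A \textbf{move} $\xi a$ consists of a locus and a name; it \textbf{justifies} the moves at the loci $\xi(a,i)$. The variable $x_0$ has the empty locus $\epsilon$. The \textbf{chain} $\langle m\rangle$ of a move is the sequence of its hereditary justifiers, from the one at $\epsilon$ to $m$ itself.

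Player $+$ owns the loci of even length and the moves at these loci, and player $-$ owns the others. Thus, for $\delta\in\{+,-\}$, a $\delta$-move is a positive action for atomic designs of polarity $\delta$ and a negative action for their opponents.

The moves \textbf{along} a locus or a thread are the $\xi a$ such that some $\xi(a,i)$ is a prefix of it. We identify a thread with the sequence of moves along it. It is a \textbf{thread of} any set or sequence that contains all these moves.

A \textbf{justified sequence} is a finite or infinite sequence of moves, with alternating owners and pairwise distinct loci, in which every move not at $\epsilon$ comes after its justifier. By K\"onig's lemma, an infinite one has a thread. Put $\view{\epsilon}_\delta=\epsilon$, and $\view{sm}_\delta=\view{s}_\delta\, m$ if $m$ is a $\delta$-move or $s=\epsilon$. Otherwise put $\view{sm}_\delta=\view{s_0}_\delta\, m$, where $s_0$ is the prefix of $s$ ending with the justifier of $m$.

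\begin{definition}
A \textbf{play} is a justified sequence satisfying \emph{visibility}: for both $\delta$ and each prefix $sm$ with $s\neq\epsilon$ and $m$ a $\delta$-move, the justifier of $m$ occurs in $\view{s}_\delta$. A \textbf{$\delta$-view} is a justified sequence in which every $(-\delta)$-move not at $\epsilon$ immediately follows its justifier.
\end{definition}

The moves of a play $s$ form a finitely branching tree, its \textbf{$\delta$-tree}: the parent of a $\delta$-move is its predecessor in $s$, and the parent of a $(-\delta)$-move is its justifier. The finite paths from the root are the sequences $\view{s'}_\delta$ for the prefixes $s'$ of $s$. The infinite paths are the \textbf{infinite $\delta$-views of} $s$. By visibility, the justifier of a move is one of its ancestors. Every $\delta$-view $v$ is a play, and its $(-\delta)$-tree is the tree of justification. Hence \emph{the infinite $(-\delta)$-views of $v$ are its threads}.

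Let $\des d$ be an atomic design of polarity $\delta$. Reading the term from the root, through any summands, yields $\delta$-views, which we call the \textbf{branches} of $\des d$. A finite branch after which $\delta$ is to move leads to a positive subdesign. Its head is $\dai$, $\Omega$ or a move, and is the \textbf{answer} of $\des d$ at that branch. We say that $\des d$ \textbf{follows} a play $s$ if $\view{s'}_\delta$ is a branch of $\des d$ for every finite prefix $s'$ of $s$.

We use the standard description of normalisation \cite[Proposition~14 and Appendix~A]{Pavaux}. The \textbf{interaction} of two atomic designs of opposite polarities is the longest play that both follow. It is built by asking the player to move for its answer at its current view. The designs are orthogonal if and only if this process stops on an answer $\dai$.

Call $\des d$ \textbf{sequential} if, whenever two of its branches that end with $\delta$-moves diverge, they do so at moves with the same locus.

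\begin{lemma}\label{lem-branches}
\begin{enumerate}
\item If two branches of a design diverge at moves with distinct loci, then they have no locus in common after their common prefix.
\item An infinite interaction of a sequential design is one of its branches.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a shortest such common locus. Its justifier lies in the common prefix. If the justifier is a $(-\delta)$-move, a variable is free in two arguments of one application, against linearity. If it is a $\delta$-move, it ends the common prefix, and the two diverging moves have the same locus.

(2) Otherwise the interaction has a prefix $vm$ such that $v$ is a branch and $vm$ is not. Then $m$ is a $(-\delta)$-move and $v=v'qr\cdots$, where $q$ justifies both $r$ and $m$. The branches $v'qr$ and $v'qm$ are both answered by moves, although $r$ and $m$ have distinct loci.
\end{proof}

\subsection{Regularity and Arenas}

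A \emph{path} of polarity $\delta$, in the sense of \cite{Pavaux}, is a finite play, followed by $\dai$ if $\delta$ is to move. It is a path of $\des d$ if $\des d$ follows the play and answers the final $\dai$ when there is one. It is \emph{visitable} in $\beh B$ if the play is the interaction of a design of $\beh B$ with a design of $\beh B^\perp$. A \emph{shuffle} of two paths is a path made of their actions that has both as subsequences. A behaviour $\beh B$ is \textbf{regular} \cite[Definition~16]{Pavaux} if, for $\beh C\in\{\beh B,\beh B^\perp\}$, all paths of designs of $|\beh C|$ are visitable in $\beh C$, and the visitable paths of $\beh C$ are stable under shuffle.

\begin{definition}
An \textbf{arena} is a set $\A$ of moves closed under justifiers. Its loci are $\epsilon$ and the $\xi(a,i)$ with $\xi a\in\A$. Its \textbf{menu} at $\xi$ is $\A(\xi)=\{a:\xi a\in\A\}$, and $[\A]$ is its set of threads. An atomic design is a \textbf{strategy} on $\A$ if its answer at each branch inside $\A$ is $\dai$ or a move of $\A$.
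\end{definition}

The interaction of two strategies stays inside $\A$ and never meets $\Omega$. Thus \emph{two strategies of opposite polarities are orthogonal unless their interaction is infinite}. The next statement makes precise an observation of \cite{FQ,Pavaux}.

\begin{proposition}\label{prop-arena}
A behaviour $\beh B$ is regular if and only if there is an arena on which all designs of $\beh B$ and of $\beh B^\perp$ are strategies. This arena $\A_{\beh B}$ is then unique. The incarnation of $\des d\in\beh B$ is obtained by answering $\Omega$ at the branches not inside $\A_{\beh B}$.
\end{proposition}

Let $K$ be a set of $\delta$-views inside $\A$, no two of which diverge at $\delta$-moves. Its \textbf{completion} is the term that plays the $\delta$-moves prescribed by $K$, and whose other answers are $\dai$ inside $\A$ and $\Omega$ outside. We use two instances. Both are linear, because they play at most once at each locus, and both are strategies.
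\begin{itemize}
\item For a play $s$ in $\A$, let $\des c_\delta(s)$ be the completion of the paths of its $\delta$-tree. It follows $s$, and its infinite branches are the infinite $\delta$-views of $s$. If $s$ is a $\delta$-view, it is sequential.
\item A \textbf{$\delta$-probe} is an arena $T\subseteq\A$ with at most one move at each locus, in which each $(-\delta)$-move justifies at most one move. Let $\des t(T)$ be the completion of its chains. Its infinite branches are the threads of $T$.
\end{itemize}
The moves of a $(-\delta)$-view $w$ form a $\delta$-probe $T$, and $\des t(T)=\des c_\delta(w)$.

\subsection{Threads and Orthogonality}

\begin{definition}
Let $W\subseteq[\A]$ and $\overline W=[\A]\setminus W$. The set $\Val^\delta(\A,W)$ of \textbf{valid} designs consists of the strategies on $\A$ of polarity $\delta$ each of whose infinite branches inside $\A$ has a thread in $W$. Its \textbf{tests} are the designs $\des t(T)$, where $T$ is a $\delta$-probe with $[T]\subseteq W$.
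\end{definition}

Tests are valid. We give the set of threads the product topology, the set of letters being discrete.

\begin{theorem}\label{thm-duality}
If $W$ is Borel, then $\Val^\delta(\A,W)^\perp=\Val^{-\delta}(\A,\overline W)$. Moreover, $\Val^\delta(\A,W)$ is a regular behaviour with arena $\A$, and it is the bi-orthogonal of its tests.
\end{theorem}

\begin{proof}
Write $W_+$ and $W_-$ for the two complementary sets, $\beh V_\delta=\Val^\delta(\A,W_\delta)$, and $E_\delta$ for the set of tests of $\beh V_\delta$.

\emph{First, $E_{-\delta}^\perp\subseteq\beh V_\delta$.} A design $\des d\notin\beh V_\delta$ has a branch $v$ inside $\A$ of one of two kinds. Either $v$ is finite and is answered by $\Omega$ or by a move outside $\A$, or $v$ is infinite and all its threads are in $W_{-\delta}$. In both cases $\des c_{-\delta}(v)\in E_{-\delta}$. Its interaction with $\des d$ runs through $v$, and then meets $\Omega$ or is infinite.

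\emph{Second, $\beh V_+$ and $\beh V_-$ are orthogonal.} Suppose that $\des d_+\in\beh V_+$ and $\des d_-\in\beh V_-$ have an infinite interaction $s$. Let $\Theta$ be the set of loci that are prefixes of the loci of infinitely many moves of $s$. It is a nonempty finitely branching tree without leaves, and $s$ has a move at each of its nodes.

Consider the following game on $\Theta$, starting from $\epsilon$. At a locus owned by one player, the other player chooses a child. Player $\delta$ wins if the resulting thread is in $W_\delta$. Games with a Borel winning set are determined \cite{Martin}, so one player, say $-\delta$, has a winning strategy. View it as a function $f$ choosing a child of every $\delta$-locus of $\Theta$.

We descend in the $\delta$-tree of $s$ through moves with infinitely many descendants. Every move with locus in $\Theta$ is such a move, because justifiers are ancestors. From a $\delta$-move with locus $\xi\in\Theta$, go to the move at $f(\xi)$, which is one of its children. From any other move, go to any child with infinitely many descendants. This produces an infinite branch $v$ of $\des d_\delta$ inside $\A$.

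Let $\tau$ be a thread of $v$. All its prefixes lie in $\Theta$. A $\delta$-move of $v$ justifies only one move of $v$, namely the next one, so $\tau$ agrees with $f$ at every $\delta$-locus. Hence $\tau\in W_{-\delta}$. As $\tau$ was arbitrary, $\des d_\delta$ is not valid, a contradiction.

We now have $E_{-\delta}^\perp\subseteq\beh V_\delta\subseteq\beh V_{-\delta}^\perp\subseteq E_{-\delta}^\perp$ for both values of $\delta$. Together with Proposition~\ref{prop-arena}, this gives all the claims.
\end{proof}

Some hypothesis on $W$ is needed.

\begin{proposition}\label{prop-choice}
There are $\A$ and $W\subseteq[\A]$ such that $\Val^+(\A,W)$ and $\Val^-(\A,\overline W)$ are not orthogonal.
\end{proposition}

\section{Fixed Points}\label{sec-fix}

We read an arena and a set of threads off each formula, and prove that they describe its interpretation.

\subsection{Formulas and Their Threads}

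Positive and negative \textbf{formulas} are the finite expressions
\begin{align*}
P&::=X^+\ \big|\ \textstyle\bigoplus_{a\in I}\overline a\langle\vec N_a\rangle\ \big|\ \mu X^+.P\ \big|\ \nu X^+.P,\\
N&::=X^-\ \big|\ \textstyle\bigwith_{a\in I}a(\vec P_a)\ \big|\ \mu X^-.N\ \big|\ \nu X^-.N.
\end{align*}
Bound variables are renamed apart. They are \emph{guarded}: a connective lies between each of their occurrences and its binder. An environment $\sigma$ maps variables to behaviours of the same polarity. The interpretation $\sem F^\sigma$ uses the connectives above and least and greatest fixed points \cite{BDS}; it is monotone in $\sigma$. The negation $F^\perp$ exchanges the polarities, $\bigoplus$ with $\bigwith$, and $\mu$ with $\nu$. In the orthogonal environment it denotes $(\sem F^\sigma)^\perp$.

The grammar of $\mu$MALL in \cite{Pavaux} has the usual connectives, positive $\mu$ and negative $\nu$. Its unguarded fixed points denote $0$ or $\top$, and a negated free variable can be treated as a new variable. Our formulas therefore cover it.

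The \textbf{graph} of $F$ has the occurrences of subformulas as vertices. An edge labelled $(a,i)$ goes from each connective to the corresponding argument. Unlabelled edges go from each binder to its body and from each bound variable to its binder. A \textbf{run} is a path starting at $F$, and it \emph{reads} the word of its labels. That word determines the run up to final unlabelled edges. By guardedness, an infinite run reads a thread. Among the vertices it visits infinitely often, one is a binder containing all the others. If this binder is a $\nu$, we call the thread a \textbf{$\nu$-thread}.

\begin{definition}
Suppose each free variable $Z$ of $F$ is given an arena $\A_Z$ and a set $W_Z\subseteq[\A_Z]$.
\begin{itemize}
\item $\A_F$ consists of the moves $\xi a$ such that a run reading $\xi$ ends on a connective having $a$ among its names, and of the moves $\xi m$ such that a run reading $\xi$ ends on a free variable $Z$ and $m\in\A_Z$.
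\item $W_F$ consists of the $\nu$-threads, and of the threads $\xi\tau$ such that a run reading $\xi$ ends on a free variable $Z$ and $\tau\in W_Z$.
\end{itemize}
\end{definition}

The $\nu$-threads are defined by a parity condition and there are countably many finite runs. So $W_F$ is Borel whenever the $W_Z$ are.

\subsection{Internal Completeness for Fixed Points}

Our main result is the following. For a closed formula, its hypothesis on $\sigma$ is empty.

\begin{theorem}[Internal completeness]\label{thm-main}
Let $F$ be a formula of polarity $\delta$. Suppose that $\sigma$ maps each free variable $Z$ to $\Val(\A_Z,W_Z)$, taken with the polarity of $Z$, where $W_Z$ is Borel. Then
\[
\sem F^\sigma=\Val^\delta(\A_F,W_F),
\]
and $|\sem F^\sigma|$ consists of the valid designs that answer $\Omega$ at all branches not inside $\A_F$.
\end{theorem}

For a monotone operator $\phi$ on behaviours, let $\phi^0$ be the least behaviour, $\phi^{\alpha+1}=\phi(\phi^\alpha)$, and $\phi^\lambda=(\bigcup_{\alpha<\lambda}\phi^\alpha)^{\perp\perp}$ for limit ordinals $\lambda$.

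\begin{lemma}\label{lem-tests}
Under the hypotheses of Theorem~\ref{thm-main}, every test of $\Val^\delta(\A_F,W_F)$ belongs to $\sem F^\sigma$. If $F=\mu X.D$ and $\phi(\beh B)=\sem D^{\sigma,X\mapsto\beh B}$, every test belongs to $\phi^\alpha$ for some countable $\alpha$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Theorem~\ref{thm-duality} and Lemma~\ref{lem-tests}, $\Val^\delta(\A_F,W_F)\subseteq\sem F^\sigma$. By Theorem~\ref{thm-duality}, the orthogonal environment is given by the pairs $(\A_Z,\overline{W_Z})$. With these pairs, $F^\perp$ has arena $\A_F$ and set of threads $\overline{W_F}$. The same argument therefore gives $\Val^{-\delta}(\A_F,\overline{W_F})\subseteq(\sem F^\sigma)^\perp$. Taking orthogonals yields $\sem F^\sigma\subseteq\Val^\delta(\A_F,W_F)$. The incarnation is given by Proposition~\ref{prop-arena}.
\end{proof}

\begin{corollary}\label{cor-regular}
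If $\sigma$ takes regular values, then $\sem F^\sigma$ is regular for every formula $F$.
\end{corollary}

\begin{proof}
The set $\Val^\delta(\A,[\A])$ consists of all strategies of polarity $\delta$. By Proposition~\ref{prop-arena} and Theorem~\ref{thm-duality}, $\beh B$ is thus regular with arena $\A$ if and only if $\Val^\delta(\A,\emptyset)\subseteq\beh B\subseteq\Val^\delta(\A,[\A])$. Bound each $\sigma(Z)$ in this way. By monotonicity and Theorem~\ref{thm-main}, $\sem F^\sigma$ lies between two regular behaviours with the same arena $\A_F$, so it satisfies the same criterion.
\end{proof}

\begin{example}
Let $\Nat=\mu X.(\shneg 1\oplus\shneg X)$ and $\Nat_\omega=\nu X.(\shneg 1\oplus\shneg X)$. Their common arena has one thread, which is a $\nu$-thread only for $\Nat_\omega$. Hence $|\sem{\Nat_\omega}|$ is $|\sem\Nat|$ together with one design, the infinite iteration of the successor. This equality was anticipated in the conclusion of \cite{Pavaux}.
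\end{example}

\subsection{Characterisation of $\mu$MALL}

Regularity allows finitely many views to be shuffled into a path. The additional condition we need allows the same for infinite plays.

\begin{definition}
Let $\beh B$ be regular. Write $W_{\beh B}$ for the set of threads of $\A_{\beh B}$ that are branches of designs of $\beh B$. We call $\beh B$ \textbf{fully regular} if the following holds for $\beh C\in\{\beh B,\beh B^\perp\}$, of polarity $\delta$, and every infinite play $s$ in $\A_{\beh B}$: if each infinite $\delta$-view of $s$ is a branch of some design of $\beh C$, then some design of $\beh C$ follows $s$.
\end{definition}

If $\beh B=\Val^\delta(\A,W)$ with $W$ Borel, then $W_{\beh B}=W$, because a thread has no thread but itself.

\begin{proposition}\label{prop-full}
Let $\beh B$ be regular, of polarity $\delta$, with $W_{\beh B}$ Borel. Then $\beh B$ is fully regular if and only if $\beh B=\Val^\delta(\A_{\beh B},W_{\beh B})$.
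\end{proposition}

\begin{proof}
Suppose the equality holds. If each infinite $\delta$-view of $s$ is a branch of a valid design, then $\des c_\delta(s)$ is valid, and it follows $s$. By Theorem~\ref{thm-duality}, the same applies to $\beh B^\perp$.

For the converse, we first check that $W_{\beh B^\perp}=\overline{W_{\beh B}}$. A thread in both $W_{\beh B}$ and $W_{\beh B^\perp}$ would be an infinite interaction of orthogonal designs. If $\tau\notin W_{\beh B^\perp}$, then $\des c_\delta(\tau)$ is orthogonal to $\beh B^\perp$ by Lemma~\ref{lem-branches}(2), so $\tau\in W_{\beh B}$.

Now let $v$ be an infinite branch of $\des d\in\beh B$ inside $\A_{\beh B}$. If all its threads were in $W_{\beh B^\perp}$, full regularity would give a design of $\beh B^\perp$ following $v$, hence not orthogonal to $\des d$. So $\beh B\subseteq\Val^\delta(\A_{\beh B},W_{\beh B})$. Symmetrically, $\beh B^\perp\subseteq\Val^{-\delta}(\A_{\beh B},\overline{W_{\beh B}})$, and Theorem~\ref{thm-duality} gives equality.
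\end{proof}

Call a regular behaviour \textbf{finite-state} if $\A_{\beh B}$ and $W_{\beh B}$, as sets of words, are recognised by a finite automaton and a B\"uchi automaton over a finite alphabet.

\begin{theorem}\label{thm-char}
A behaviour is the interpretation of a closed formula if and only if it is fully regular and finite-state. It interprets a closed formula with the usual connectives, positive $\mu$ and negative $\nu$ if and only if, in addition, each menu of its arena is one of $\emptyset,\{c\},\{\blacktriangle\},\{\pi_1,\pi_2\},\{\wp\}$.
\end{theorem}

\section{Infinite Unions}\label{sec-unions}

Theorem~\ref{thm-main} describes both sides of \eqref{eq-union}, so we can now compare them.

\subsection{Where the Union Fails}

Fix a closed positive formula $F=\mu X.P$ in which $X$ occurs in $P$. Write $\A=\A_F$, $W=W_F$, $\phi(\beh B)=\sem P^{X\mapsto\beh B}$ and $U=\bigcup_{n\in\mathbb N}\phi^n$. An \textbf{$X$-locus} is a word read by a run that ends on the vertex $F$. A locus is \textbf{recursive} if it is a prefix of an $X$-locus.

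Two loci or threads \textbf{fork} at $\xi$ if they begin with $\xi(a,i)$ and $\xi(b,j)$ respectively, where $(a,i)\ne(b,j)$. The \textbf{type} of the fork is the connective responsible for it:
\[
\begin{array}{l|cc}
 & a\ne b & a=b\\\hline
\xi\text{ owned by }+ & \oplus & \otimes\\
\xi\text{ owned by }- & \with & \parr
\end{array}
\]
An \textbf{exit} of a thread $\tau$ is a locus $\xi(b,j)$ of $\A$ that forks from $\tau$ at $\xi$. It has the type of that fork.

\begin{theorem}\label{thm-union}
The union $U$ is a behaviour if and only if no $\nu$-thread $\tau$ satisfies any of the following conditions.
\begin{itemize}
\item[(a)] $\tau$ has a recursive $\parr$-exit.
\item[(b)] $\tau$ has infinitely many recursive $\with$-exits.
\item[(c)] All prefixes of $\tau$ are recursive, and there is an infinite set $L$ of loci owned by $-$, none a prefix of $\tau$ and each with at least two names in its menu, such that all forks in $L\cup\{\tau\}$ have type $\parr$.
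\end{itemize}
\end{theorem}

The \textbf{closure ordinal} of $F$ is the least $\alpha$ with $\phi^\alpha=\sem F$.

\begin{theorem}\label{thm-ordinal}
The closure ordinal of $F$ is $\omega_1$ if some $\nu$-thread $\tau$ satisfies
\begin{itemize}
\item[(d)] $\tau$ has infinitely many recursive $\otimes$-exits.
\end{itemize}
Otherwise it is $\omega$.
\end{theorem}

\begin{corollary}
Equation \eqref{eq-union} holds if and only if no $\nu$-thread satisfies any of (a)--(d). For each of the four conditions, the existence of such a thread is decidable from $F$.
\end{corollary}

\begin{proof}
Equation \eqref{eq-union} says that $U=\phi^\omega$ and $\phi^\omega=\sem F$. Each condition is a monadic second-order property of the unfolding of the finite graph of $F$. Such properties are decidable by Rabin's theorem (see \cite{Thomas}).
\end{proof}

\subsection{Examples and Discussion}

\begin{example}
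A formula without $\nu$ has no $\nu$-thread, so \eqref{eq-union} holds for it whatever its connectives. This includes the closed data patterns. The equation also holds for lists of functions,
\[\mu X.\big(\shneg1\oplus\shneg((\shneg\Nat\multimap\Nat)\otimes\shneg X)\big),\]
although the approximants of this type are not simple.
\end{example}

\begin{example}
The formulas
\[
\mu X.\big(\shneg1\oplus(\shneg\Nat\multimap X)\big),\qquad
\mu X.\shpos\nu Y.(X\with\shpos Y),\qquad
\mu X.\shpos\nu Y.\big((\shneg X\oplus Y)\parr\shpos(0\with0)\big)
\]
satisfy (a), (b) and (c) respectively, and none of the other conditions. The first is the type of Brouwer ordinals. Its closure ordinal is only $\omega$: one bi-orthogonal closure adds all the ordinals of infinite height.
\end{example}

\begin{example}\label{ex-tree}
Let $S(X)=\nu Y.\shneg(\shneg X\otimes Y)$ be the type of streams, and $F=\mu X.(\shneg1\oplus S(X))$. Only (d) holds, so $U$ is a behaviour strictly smaller than $\sem F$. The $\aleph_1$ distinct behaviours $\phi^\alpha$ with $\omega\le\alpha<\omega_1$ lie between $U$ and $\sem F$. By Lemma~\ref{lem-depth} below, they are all regular, with arena $\A_F$ and set of threads $W_F$. The interpretation of a closed formula is determined by these two data, so none of them is such an interpretation. Regularity therefore does not characterise $\mu$MALL, even among finite-state behaviours.
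\end{example}

One might hope to restore \eqref{eq-union} for all formulas by taking the union over all countable ordinals. This fails.

\begin{proposition}\label{prop-omega1}
There is a closed formula $F=\mu X.P$ for which $\bigcup_{\alpha<\omega_1}\phi^\alpha$ is not a behaviour.
\end{proposition}

\subsection{Unions Without Regularity}

We end with unions that need not come from a formula. A \emph{slice} of $\des d$ is a design $\des d'\sqsubseteq\des d$ in which each negative subdesign has at most one summand with body other than $\Omega$. A behaviour is \textbf{simple} \cite[Definition~29]{Pavaux} if each of its incarnated designs has finitely many maximal slices, and has each positive action justified by the action just before it. A design is \textbf{finite} if it has finitely many answers other than $\Omega$.

\begin{theorem}\label{thm-abstract}
\begin{enumerate}
\item Let $(\beh A_i)$ be a nonempty family of behaviours, directed for inclusion. If all designs of all $|\beh A_i|$ are finite, then $\bigcup_i\beh A_i$ is a behaviour.
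\item There are simple behaviours $\beh A_n$ with $|\beh A_n|\subseteq|\beh A_{n+1}|$ whose union is not a behaviour.
\end{enumerate}
\end{theorem}

Part (1) assumes neither regularity, nor simplicity, nor inclusion of incarnations. It applies to the approximants of closed data patterns, whose incarnated designs are finite by Theorem~\ref{thm-main} and K\"onig's lemma. Pavaux notes that simplicity and inclusion of incarnations are needed in her theorem, and that her proof uses regularity. Part (2) shows that the statement itself needs it.

\section{Conclusion}

The interpretation of a closed $\mu$MALL formula is determined by its arena and its $\nu$-threads. This gives internal completeness for all fixed points, their regularity, and a characterisation of the definable behaviours. It also identifies the four configurations that prevent a least fixed point from being the union of its finite approximants.

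\subparagraph{Further Work}
Two questions remain.
\begin{itemize}
\item Theorem~\ref{thm-union} is exact for the approximants of closed formulas, but it does not cover arbitrary chains. For these, \cite[Theorem~30]{Pavaux} and Theorem~\ref{thm-abstract}(1) give two different sufficient conditions, and we have no combinatorial criterion containing both.
\item Our proof of Theorem~\ref{thm-duality} uses linearity to make the trees of a play finitely branching. Non-linear ludics would require another argument.
\end{itemize}

\appendix

\section{Proofs of Section~\ref{sec-plays}}

\subsection{Proof of Proposition~\ref{prop-arena}}

Let $V$ be the set of interactions between designs of $\beh B$ and of $\beh B^\perp$.

$(\Leftarrow)$ Let $\A$ be such an arena and $s$ a finite play in $\A$. The strategies $\des c_+(s)$ and $\des c_-(s)$ play finitely many moves, so each is orthogonal to every strategy of opposite polarity. Thus one is in $\beh B$ and the other in $\beh B^\perp$, and $s\in V$. So $V$ is the set of all finite plays in $\A$. This gives the uniqueness of $\A$ and stability under shuffle.

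Answers at branches not inside $\A$ are never consulted against a strategy, so they can be changed to $\Omega$. No other answer can be, since the result must be a strategy. This gives the description of incarnations. The paths of incarnated designs then lie in $\A$, so they are visitable.

$(\Rightarrow)$ Let $\A$ be the set of moves occurring in $V$. The set $V$ is closed under prefixes, since any answer may be replaced by $\dai$. Each $s\in V$ is the interaction of two incarnated designs, and $\view s_\delta$ gives a path of the one of polarity $\delta$. By regularity, $V$ is closed under $\view\cdot_+$ and $\view\cdot_-$. Applying both to a play ending with $m$ shows that $\langle m\rangle\in V$ for all $m\in\A$.

We show by induction that every finite $\delta$-view $vm$ inside $\A$ is in $V$. If its length is at most $2$, it is a chain. Otherwise, read it as a path of polarity $-\delta$. If $m$ is a $\delta$-move, $vm\dai$ is a shuffle of $v$ and $\langle m\rangle\dai$. If not, $v=v'm'$ where $m'$ justifies $m$, and $vm$ is a shuffle of $v'$ and $\langle m\rangle$.

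Finally, let $v$ be a finite branch inside $\A$ of a design $\des d$ of $\beh B$ or $\beh B^\perp$, with $\des d$ to move. Since $v\in V$, some design on the other side follows $v$. Its interaction with $\des d$ begins with $v$ and converges. So the answer of $\des d$ at $v$ is $\dai$ or a move of $\A$. \qed

\subsection{Proof of Proposition~\ref{prop-choice}}

Let $\A$ consist of all moves that use only the name $\wp$, and write $1,2$ for its two letters. Put
\[\des n=\wp(y,z).\,y|\overline\wp\langle\eta(z),\des n\rangle,\qquad \des p=x_0|\overline\wp\langle\des n,\des n\rangle.\]
These are strategies on $\A$. Neither contains $\dai$, so they are not orthogonal.

One infinite branch of $\des n$ inside $\A$ is the thread $(12)^\omega$. Each of the others has exactly two threads, $(12)^k11w$ and $(12)^k2w$, for some $k\ge0$ and $w\in\{1,2\}^\omega$. The same description holds for $\des p$, with an initial letter $1$ or $2$ added.

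Join the two threads of each such branch by an edge. Every thread meets at most one edge coming from $\des n$ and at most one coming from $\des p$, so there is no odd cycle. By the axiom of choice, there is a set $W$ containing exactly one end of each edge. The threads of the form $\zeta(12)^\omega$ make up a union of components. On them, the parity of the length of $\zeta$ is well defined and changes along each edge. We may therefore require that such a thread is in $W$ exactly when this length is odd. Then $1(12)^\omega$ and $2(12)^\omega$ are in $W$, and $(12)^\omega$ is not. Hence $\des p\in\Val^+(\A,W)$ and $\des n\in\Val^-(\A,\overline W)$. \qed

\section{Proofs of Section~\ref{sec-fix}}

\subsection{Proof of Lemma~\ref{lem-tests}}\label{app-tests}

Let $T$ be a $\delta$-probe in an arena $\A$, and $\xi$ a locus of $\A$. Let $\des t_\xi$ be the completion of the probe $\{m:\xi m\in T\}$ in the arena $\{m:\xi m\in\A\}$, taken positive if $\delta$ owns $\xi$ and negative otherwise. Then $\des t_\epsilon=\des t(T)$, and the designs $\des t_\xi$ unfold as follows.
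\begin{itemize}
\item If $\delta$ owns $\xi$, then $\des t_\xi=x_0|\overline a\langle\des t_{\xi(a,1)},\dots,\des t_{\xi(a,\mathrm{ar}(a))}\rangle$ when $\xi a\in T$, and $\des t_\xi=\dai$ when $T$ has no move at $\xi$.
\item Otherwise $\des t_\xi=\sum_{a\in\A(\xi)}a(\vec x).\des p_a$. Here $\des p_a=\des t_{\xi(a,i)}[x_i/x_0]$ if $T$ has a move at $\xi(a,i)$, and $\des p_a=\dai$ if there is no such $i$.
\end{itemize}

Now take $\A=\A_F$ and assume $[T]\subseteq W_F$. Call $\xi$ \emph{live} if $\des t_\zeta\ne\dai$ for every prefix $\zeta$ of $\xi$. A thread all of whose prefixes are live is a thread of $T$. We may assume that $\epsilon$ is live, since $\dai$ belongs to all positive behaviours.

A \emph{state} is a pair $(\xi,C)$ such that $\xi$ is live and a run reading $\xi$ ends on the vertex $C$. Continue this run through states in all possible ways, stopping whenever a variable free in $C$ is reached. These continuations stay inside $C$. Call the states where they stop the \emph{leaves} of $(\xi,C)$. We prove the following by induction on $C$, for all states $(\xi,C)$ and all environments $\rho$:
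\[
\text{if }\des t_\zeta\in\rho(Z)\text{ for every leaf }(\zeta,Z)\text{ of }(\xi,C),\text{ then }\des t_\xi\in\sem C^\rho .
\]

If $C$ is a variable, the state is its own leaf. If $C$ is a connective, each $\des t_{\xi(a,i)}$ belongs to the interpretation of the corresponding argument: either it is $\dai$, or $\xi(a,i)$ is live and the induction hypothesis applies. Lemma~\ref{lem-local} concludes.

Let $C$ be $\mu Y.D$ or $\nu Y.D$, and $\psi(\beh B)=\sem D^{\rho,Y\mapsto\beh B}$. Let $R$ be the set of $\xi'$ such that the continuations meet $(\xi',C)$. It is countable and contains $\xi$. For $\xi'\in R$, a leaf of $(\xi',D)$ is either a leaf of $(\xi,C)$ or a state $(\xi'',Y)$ with $\xi''\in R$. In the latter case $\xi''$ strictly extends $\xi'$, by guardedness. The induction hypothesis for $D$ thus gives, for every behaviour $\beh B$ of the polarity of $C$:
\begin{equation}\label{eq-step}
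\text{if }\des t_{\xi''}\in\beh B\text{ for all }\xi''\in R\text{ strictly extending }\xi',\text{ then }\des t_{\xi'}\in\psi(\beh B).
\end{equation}
\begin{itemize}
\item If $C=\nu Y.D$, take $\beh B=\{\des t_{\xi'}:\xi'\in R\}^{\perp\perp}$. By \eqref{eq-step}, $\beh B\subseteq\psi(\beh B)$. Hence $\beh B\subseteq\sem C^\rho$.
\item If $C=\mu Y.D$, then $R$ has no infinite strictly increasing sequence. Indeed, the limit of such a sequence would be a thread of $T$ whose run eventually stays inside $C$ and visits $C$ infinitely often. That thread would not be in $W_F$. By well-founded induction on the countable set $R$, using \eqref{eq-step}, each $\des t_{\xi'}$ belongs to $\psi^\alpha\subseteq\sem C^\rho$ for some countable $\alpha$.
\end{itemize}

Apply this to $(\epsilon,F)$ and $\sigma$. At a leaf $(\zeta,Z)$, the design $\des t_\zeta$ is a test of $\Val(\A_Z,W_Z)$, so it belongs to $\sigma(Z)$. Hence $\des t(T)\in\sem F^\sigma$. The second claim of the lemma is the case of $\mu$ above with $C=F$. \qed

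\subsection{Proof of Theorem~\ref{thm-char}}

For closed $F$, the behaviour $\sem F$ is fully regular by Theorem~\ref{thm-main} and Proposition~\ref{prop-full}. The graph of $F$ provides the two automata, and the menus are the sets of names of the connectives of $F$.

Conversely, let $\beh B$ be fully regular and finite-state, of polarity $\delta$. The set $W_{\beh B}$ is recognised by a deterministic parity automaton, which accepts when the greatest priority seen infinitely often is even (see \cite{Thomas}). In particular it is Borel, so $\beh B=\Val^\delta(\A_{\beh B},W_{\beh B})$. By Theorem~\ref{thm-main}, it suffices to find a closed formula of polarity $\delta$ with this arena and these $\nu$-threads.

After taking a product of automata, each state $q$ reached by a locus of $\A_{\beh B}$ also determines the menu $I_q$ of that locus, and a polarity. The polarity is $\delta$ at the initial state $q_0$ and alternates along transitions. We keep only these states.

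We can make the priorities odd at positive states and even at negative states. Let the automaton remember the previous priority, and let $h$ be the greater of the previous and current ones. Give a positive state the new priority $h+2$ if $h$ is odd, and $1$ otherwise. Give a negative state $h+2$ if $h$ is even, and $0$ otherwise. If $h^*$ was the greatest priority seen infinitely often, then eventually $h\le h^*$, and infinitely often $h=h^*$ at two consecutive states. So the greatest new priority seen infinitely often is $h^*+2$.

Number the states by distinct integers so that the priority is nondecreasing. For a set $L$ of states, define $F(q,L)=X_q$ if $q\in L$. Otherwise let $L'=\{r\in L:r>q\}\cup\{q\}$, and let $D$ be the connective with the polarity of $q$ and names $I_q$ whose argument $(a,i)$ is $F(q\cdot(a,i),L')$. Define $F(q,L)$ to be $\mu X_q.D$ if $q$ is positive and $\nu X_q.D$ if $q$ is negative. The recursion terminates because $\sum_{r\in L}2^r$ strictly increases. The formula $F=F(q_0,\emptyset)$ is closed and guarded, and we rename its bound variables apart.

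A run of $F$ passes through binders whose states form the run of the automaton on the same word. Hence $\A_F=\A_{\beh B}$. The free variables of a binder with state $r$ all have states greater than $r$. So a run can leave that binder only by jumping to an enclosing binder with a greater state.

Let $C$ be the outermost binder visited infinitely often by an infinite run. From any other binder visited infinitely often, the run returns to $C$ by a sequence of such jumps. The state of $C$ is therefore the greatest one visited infinitely often. Thus $C$ is a $\nu$ exactly when the automaton accepts, and $W_F=W_{\beh B}$. The formula has only positive $\mu$ and negative $\nu$, and its connectives are given by the menus. \qed

\section{Proofs of Section~\ref{sec-unions}}

The \textbf{depth} of a locus or a thread is the number of $X$-loci among its prefixes, and the depth of a move is that of its locus. The $X$-loci are owned by $+$, so a move of $-$ has the depth of its justifier. Every $\nu$-thread has finite depth. Every recursive locus is a prefix of a thread of $\A$ of infinite depth. A design is \textbf{bounded} if the moves on its branches inside $\A$ have bounded depth.

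\begin{lemma}\label{lem-depth}
The set $U$ consists of the bounded designs of $\sem F$. The set $U^\perp$ consists of the negative strategies on $\A$ such that each infinite branch inside $\A$ of bounded depth has a thread outside $W$.
\end{lemma}

\begin{proof}
The behaviour $\phi^n$ interprets the formula $P_n$, where $P_0=0$ and $P_{n+1}=P[P_n/X]$. The arena $\A_n$ of $P_n$ consists of the moves of $\A$ of depth at most $n$, and its $\nu$-threads are those of $W\cap[\A_n]$. By Theorems~\ref{thm-main} and~\ref{thm-duality},
\[\phi^n=\Val^+(\A_n,W\cap[\A_n]),\qquad(\phi^n)^\perp=\Val^-(\A_n,\overline W\cap[\A_n]).\]
A play in $\A$ can leave $\A_n$ only by a move of $+$. Taking the union of the first sets and the intersection of the second gives the two claims.
\end{proof}

We shall use two consequences of the definitions. The loci of the moves of a $+$-view fork only with type $\parr$. Those of a $+$-probe fork only with type $\otimes$.

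\subsection{Proof of Theorem~\ref{thm-union}}

\subparagraph{Each condition prevents $U$ from being a behaviour.}
Let $\tau\in W$ satisfy (a), (b) or (c). We construct an unbounded sequential positive strategy $\des d$ with a single infinite branch $v$, such that $\tau$ is a thread of $v$. This suffices. Indeed $\des d\notin U$, and if $\des e\in U^\perp$ were not orthogonal to $\des d$, their interaction would be $v$ by Lemma~\ref{lem-branches}(2). Then $\tau$ would be a branch of $\des e$, against Lemma~\ref{lem-depth}. So $\des d\in U^{\perp\perp}\setminus U$.

Let $M$ be a set of threads of $\A$ and of loci owned by $-$ with nonempty menus, all of whose forks have type $\parr$. Take the moves along the members of $M$, and add a move at each locus of $M$ that has none yet. These moves have distinct loci, and each move of $+$ among them justifies exactly one of them. Listing these pairs by increasing length gives a $+$-view $v(M)$.

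In case (a), take a thread $\tau'$ of infinite depth through the exit. Put $v=v(\{\tau,\tau'\})$ and $\des d=\des c_+(v)$.

In the other two cases, $\des d$ is the completion of $v$ and of finite $+$-views $u_k$, $k\in\mathbb N$, with the following properties. Each $u_k$ ends with a move of $+$ of depth at least $k$. It diverges from $v$ by playing another name at the same locus of $-$, and these loci are distinct for distinct $k$. Such a completion is sequential, unbounded, and has $v$ as its only infinite branch. It is linear because in each application at most one argument plays any move.

In case (b), put $v=\tau$ and choose recursive $\with$-exits at distinct loci. Let $u_k$ be the chain of a sufficiently deep move of $+$ above the $k$-th exit.

In case (c), put $v=v(L\cup\{\tau\})$ and choose distinct $\zeta_k\in L$. Let $u_k$ follow $v$ until just before its move at $\zeta_k$, and play another name there. Since $\zeta_k$ is not a prefix of $\tau$, each move of $+$ along $\tau$ played so far has been followed by the next move along $\tau$. So the shortest prefix of $\tau$ not yet used is owned by $+$. It is recursive, and we continue $u_k$ from it along a thread of infinite depth, as far as required.

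\subparagraph{If no condition holds, $U$ is a behaviour.}
Suppose that $\des d\in U^{\perp\perp}\setminus U$. Then $\des d\in\sem F$ is unbounded. Menus are finite, so the branches of $\des d$ inside $\A$ form a finitely branching tree. Hence there is an infinite branch $v$ each prefix of which extends, inside $\A$, to branches ending with arbitrarily deep moves. By validity, $v$ has a thread $\tau\in W$. Let $N$ be the depth of $\tau$.

A locus of depth greater than $N$ leaves $\tau$ through a recursive exit. This exit is not of type $\parr$, since (a) fails. In particular, the moves of $v$ have depth at most $N$. We can therefore choose branches $u_k=v_kt_k$ of $\des d$ inside $\A$ such that:
\begin{itemize}
\item $u_k$ ends with a move $m_k$ of $+$ of depth greater than $N+k$;
\item $v_k$ is the longest common prefix of $u_k$ and $v$, and its length strictly increases with $k$.
\end{itemize}
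The prefix $v_k$ ends with a move $q_k$ of $+$. Call the next move $r_k$ in $v$ and $r'_k$ in $u_k$. Let $\xi_k$ be the shortest prefix of $\tau$ at which $v_k$ has no move. Its length tends to infinity.

Let $\theta_k$ be the point where the locus of $m_k$ forks from $\tau$. We claim that \emph{either $\xi_k$ is a prefix of $\theta_k$, or $q_k$ is the move along $\tau$ at $\theta_k$}. Suppose that $\theta_k$ is a strict prefix of $\xi_k$. Then $v_k$ contains the move $q$ along $\tau$ at $\theta_k$. The chain of $m_k$ lies in $u_k$, so it contains $q$ too. The fork is thus of type $\otimes$ or $\parr$, hence of type $\otimes$. So $q$ is a move of $+$ that is followed by different moves in $u_k$ and in $v$, which means that $q=q_k$.

In the second alternative $\xi_k$ is one letter longer than $\theta_k$. So the length of $\theta_k$ tends to infinity, and \emph{all prefixes of $\tau$ are recursive}. We now distinguish three cases.
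\begin{enumerate}
\item \emph{$q_k$ is not along $\tau$.} By the claim, both $u_k$ and $v$ have a move at $\xi_k$ after $v_k$. By Lemma~\ref{lem-branches}(1), $r_k$ and $r'_k$ have the same locus. This locus has at least two names in its menu, is not a prefix of $\tau$, and carries a move of $v$. Since (c) fails, this happens for finitely many $k$.
\item \emph{$q_k$ is along $\tau$, and $r_k,r'_k$ have the same locus.} By the claim, the chain of $m_k$ contains $q_k$, hence also $r'_k$. So $\tau$ has a recursive $\with$-exit at that locus. Since (b) fails, this happens for finitely many $k$.
\item \emph{$q_k$ is along $\tau$, and $r_k,r'_k$ have distinct loci.} Again the chain of $m_k$ contains $q_k$, and $r_k$ is along $\tau$.
\end{enumerate}
After discarding finitely many indices, we are always in the third case. Let $s$ be obtained from $v$ by inserting $t_k$ between $q_k$ and $r_k$, for every $k$.

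The sequence $s$ is a play followed by $\des d$. Its loci are distinct by Lemma~\ref{lem-branches}(1). The $+$-views of its prefixes are prefixes of $v$ or of some $u_k$, which gives visibility for $+$. Each move of $-$ immediately follows its justifier, except $r_k$, which follows $m_k$. As the justifier $q_k$ is in the chain of $m_k$, induction shows that the $-$-view of each prefix contains the chain of its last move. This gives visibility for $-$.

Put $\des e=\des c_-(s)$, so that $\des d\not\perp\des e$. Let $w$ be an infinite branch of $\des e$ of bounded depth, and $\tau'$ a thread of $w$. If $w$ contains $r_k$, it contains its parent $m_k$. So $w$ contains finitely many $r_k$, and $\tau'\ne\tau$. In $s$, a move of $t_k$ justifies only moves of the finite sequence $t_k$, so $\tau'$ is a thread of $v$. It therefore forks from $\tau$ with type $\parr$. As all prefixes of $\tau$ are recursive, $\tau'$ has a recursive $\parr$-exit. Since (a) fails, $\tau'\notin W$. By Lemma~\ref{lem-depth}, $\des e\in U^\perp$, which contradicts $\des d\in U^{\perp\perp}$. \qed

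\subsection{Proof of Theorem~\ref{thm-ordinal}}\label{app-ordinal}

The behaviour $\sem F$ is the bi-orthogonal of its tests, and they lie in $\phi^{\omega_1}$ by Lemma~\ref{lem-tests}. So the closure ordinal is at most $\omega_1$. It is infinite because $\A$ has moves of arbitrary depth.

Suppose that some $+$-probe $T$ with $[T]\subseteq W$ has unbounded depth. By K\"onig's lemma, $T$ has a thread $\tau$ with arbitrarily deep moves of $T$ above each of its prefixes. Since $\tau\in W$ has finite depth, it has infinitely many recursive exits in $T$, and they have type $\otimes$. So if (d) fails, all tests lie in $U$, and $\phi^\omega=\sem F$.

Suppose now that $\tau\in W$ satisfies (d). Choose $X$-loci $\zeta_k$, $k\in\mathbb N$, that fork from $\tau$ with type $\otimes$ at distinct points. We define $+$-probes $T_\alpha$ for countable $\alpha$. The probe $T_0$ consists of one move at $\epsilon$. For $\alpha>0$, let $(\alpha_k)$ enumerate the ordinals below $\alpha$, possibly with repetitions. Then $T_\alpha$ consists of the moves along $\tau$, the moves along the $\zeta_k$, and the moves $\zeta_km$ with $m\in T_{\alpha_k}$.

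By induction, $[T_\alpha]\subseteq W$, and each move of $-$ in $T_\alpha$ justifies exactly one move of $T_\alpha$. For $\alpha>0$, listing the move at $\epsilon$ and then these pairs by increasing length gives an infinite $-$-view $w_\alpha$. Let $\des d_\alpha$ be the completion of $T_\alpha$ in the arena of all moves, so that it never answers $\Omega$. By Theorem~\ref{thm-main}, $\des d_\alpha\in\sem F$. It remains to prove, by induction on $\beta$, that
\[\des d_\alpha\notin\phi^\beta\quad\text{for all countable }\alpha\ge\beta.\]
For $\beta=0$ this holds because $\des d_\alpha\ne\dai$.

Suppose that $\alpha>\beta$ and $\des d_\alpha\in\phi^{\beta+1}=\sem P^{X\mapsto\phi^\beta}$. Choose $k$ with $\alpha_k=\beta$. Interpret the subformulas of $P$ with $X\mapsto\phi^\beta$, giving each other variable the value of its binder. Follow the run reading $\zeta_k$ from $P$, and consider the designs $\des t_\xi$ of \S\ref{app-tests} associated with $\des d_\alpha$. Each of them belongs to the value of the current vertex. This is preserved at connectives by Lemma~\ref{lem-local}, at inner binders and their variables by the fixed point equation, and from $X$ back to $P$ because $\phi^\beta\subseteq\phi^{\beta+1}$. On reaching $X$ at $\zeta_k$ we obtain $\des d_\beta\in\phi^\beta$, against the induction hypothesis.

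Suppose finally that $\beta\le\alpha$ is a limit ordinal and $\des d_\alpha\in\phi^\beta$. Both $\des d_\alpha$ and $\des e=\des c_-(w_\alpha)$ follow $w_\alpha$, so $\des e\notin(\phi^\beta)^\perp=\bigcap_{\gamma<\beta}(\phi^\gamma)^\perp$. Take $\gamma<\beta$ and $\des p\in\phi^\gamma$ with $\des p\not\perp\des e$. Both are strategies on $\A$, so their interaction is infinite. It equals $w_\alpha$ by Lemma~\ref{lem-branches}(2). Hence all chains of $T_\alpha$ are branches of $\des p$, and $\des p\preceq\des d_\alpha$. By monotonicity $\des d_\alpha\in\phi^\gamma$, against the induction hypothesis. \qed

\subsection{Proof of Proposition~\ref{prop-omega1}}

With $S$ as in Example~\ref{ex-tree}, put
\[G=\mu X.\big(S(X)\oplus(0\parr0)\big),\qquad F=\mu X.\big(S(X)\oplus(\shpos G^\perp\parr X)\big).\]
By monotonicity of the connectives, $\sem G\subseteq\sem F$. Let $\des i=\wp(x,y).\,x|\overline\blacktriangle\langle\eta(y)\rangle$ and $\des d=x_0|\overline{\pi_2}\langle\des i\rangle$. The cut $\des i|\overline\wp\langle\des n,\des m\rangle$ converges if and only if $x_0|\overline\blacktriangle\langle\des m\rangle\perp\des n$. By Lemma~\ref{lem-local}, we thus have $\des d\in\phi(\beh B)$ if and only if $\beh B^\perp\subseteq\sem G^\perp$, that is, $\sem G\subseteq\beh B$. In particular $\des d\in\sem F$.

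Carry out the construction of \S\ref{app-ordinal} for $F$, using only the left summand of $\oplus$. By Theorem~\ref{thm-main}, the resulting designs $\des d_\alpha$ lie in $\sem G$. So $\sem G\not\subseteq\phi^\alpha$, and $\des d\notin\phi^{\alpha+1}$, for every countable $\alpha$. The union therefore misses $\des d$, while its bi-orthogonal is $\phi^{\omega_1}=\sem F$. \qed

\subsection{Proof of Theorem~\ref{thm-abstract}}

In both parts, $U$ denotes the union of the behaviours considered.

\subparagraph{Part (1).}
Let $\des d\notin U$, and choose $\des e_i\in\beh A_i^\perp$ with $\des d\not\perp\des e_i$. Take an ultrafilter on the indices containing all the sets $\{i:\beh A_j\subseteq\beh A_i\}$. Define $\des e$ from the root: at each branch it gives the answer that almost all $\des e_i$ give there, if there is one, and $\Omega$ otherwise. Any finitely many answers of $\des e$ other than $\Omega$ are shared by almost all $\des e_i$. Hence $\des e$ is linear and $\des d\not\perp\des e$.

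A design $\des d'\in|\beh A_j|$ is orthogonal to almost all $\des e_i$. Being finite, it has finitely many possible converging interactions. So almost all $\des e_i$ have the same interaction with it, and $\des d'\perp\des e$. Thus $\des e\in U^\perp$ and $\des d\notin U^{\perp\perp}$.

\subparagraph{Part (2).}
Let $\A$ be the arena of the positive formula $\nu Y.((\shpos\top\with\shpos\top)\otimes\shneg Y)$. It describes a stream of cells $1,2,\dots$. In a play, $-$ may \emph{ask} $\pi_1$ or $\pi_2$ at a cell, but not both. The moves of $-$ are unary, and $+$ has exactly one move at each of its loci. So in a play in $\A$ each move of $+$ is forced, and, apart from the first, it immediately follows its justifier. Let $\des d$ be the strategy that always plays this move and answers $\Omega$ outside $\A$.

Call a play in $\A$ \emph{admissible} if it obeys two rules:
\begin{itemize}
\item $\pi_2$ is asked at cell $1$ only after $\pi_1$ has been asked at some cell;
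\item $\pi_2$ is asked at cell $k+1$ only after $\pi_2$ has been asked at cell $k$.
\end{itemize}
For $n\ge1$, let $\A^n$ be $\A$ without the reply to $\pi_2$ at cell $n$. Put
\[\beh A_n=\{\des c_-(s): s\text{ is a finite admissible play in }\A^n\}^\perp,\]
the completions being taken in $\A^n$. Thus $\des p\in\beh A_n$ means the following: after each finite admissible play in $\A^n$ that $\des p$ follows, with $+$ to move, $\des p$ answers $\dai$ or a move of $\A^n$.

The incarnation of $\des p\in\beh A_n$ keeps exactly these answers. It lies in $\A$, so each of its positive actions is justified by the preceding action. It answers $\pi_2$ only at cells $k\le n$, so it has at most $2^n$ maximal slices. Hence $\beh A_n$ is simple. Every admissible play followed by $\des p$ lies in $\A^n$, hence also in $\A^{n+1}$ by the second rule. So $\des p$ belongs to $\beh A_{n+1}$ and has the same incarnation there. This gives $|\beh A_n|\subseteq|\beh A_{n+1}|$.

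We have $\des d\notin\beh A_n$: player $-$ can go to cell $n+1$, ask $\pi_1$ there, and then ask $\pi_2$ at cells $1,\dots,n$.

Let $\des e\in U^\perp$, and let $s$ be its interaction with $\des d$. We show by induction that $s$ is admissible and does not stop on $\Omega$. Let $s'$ be a finite admissible prefix with $-$ to move. Let $\des p$ follow $s'$ and answer $\dai$ to each move of $-$ not in $s'$ that ends an admissible play whose other moves are all in $s'$. Its remaining answers are $\Omega$. Then $\des p\in\beh A_n$ for large $n$, so $\des p\perp\des e$. After $s'$, the design $\des e$ must therefore answer $\dai$ or play one of these moves $r$. In the latter case, any question that the rules require before $r$ occurs in $s'$. So $s'r$ is admissible, and $\des d$ replies.

An admissible play asks $\pi_2$ at finitely many cells. Indeed, if it asks $\pi_2$ at all, it asks $\pi_1$ at some cell $j$, and then it cannot ask $\pi_2$ at $j$ or beyond. Choose a cell $n$ at which $s$ does not ask $\pi_2$. Replace the reply of $\des d$ to that question by $\dai$. The resulting design is in $\beh A_n$, and its interaction with $\des e$ is still $s$. So $s$ is finite and $\des d\perp\des e$. We conclude that $\des d\in U^{\perp\perp}\setminus U$. \qed

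\end{document}
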